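\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title[A short proof of sharp propagation of chaos]{A short proof of sharp propagation of chaos for McKean--Vlasov equations with non constant diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grass, Guillin and Poquet \cite{GGP} proved that, when $N$ particles interact through both their drift and their diffusion matrix, the relative entropy of $k$ of them with respect to the mean field limit is of order $k^2/N^2$. We give a short, self-contained proof. It uses that the relative scores of the marginals form a martingale in $k$, and applies Gronwall's lemma once, to a weighted sum of the entropies. It also shows that their smallness assumption on the interaction is not needed.
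\end{abstract}

\maketitle

\section{Introduction and main result}

Consider $N$ particles on the torus $\T^d$, driven by independent Brownian motions $B^{1},\dots,B^{N}$ according to
\begin{equation}\label{particles}
dV^{i,N}_t=\frac1N\sum_{j=1}^N b(V^{i,N}_t-V^{j,N}_t)\,dt+\sqrt2\Bigl(a_1(V^{i,N}_t)+\frac1N\sum_{j=1}^N a_2(V^{i,N}_t-V^{j,N}_t)\Bigr)^{1/2}dB^{i}_t .
\end{equation}
Here $a_1$ and $a_2$ take values in the symmetric matrices, and $b$, $a_1$, $a_2$, $\nabla\cdot a_1$, $\nabla\cdot a_2$ are bounded. The Landau-like model of \cite{CGJ} is the case $a_1=0$, $b=\nabla\cdot a_2$. For large $N$, each particle should follow the McKean--Vlasov equation
\begin{equation}\label{limit}
dV_t=b*\mu_t(V_t)\,dt+\sqrt2\bigl(a_1(V_t)+a_2*\mu_t(V_t)\bigr)^{1/2}dB_t,\qquad \mu_t=\mathrm{Law}(V_t).
\end{equation}
We compare the law $\mu^{k,N}_t$ of the first $k$ particles with $\mu_t^{\otimes k}$ through the relative entropy and the relative Fisher information
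\[
H^k_t=\int\mu^{k,N}_t\log h^k_t,\qquad I^k_t=\sum_{i=1}^k\int\mu^{k,N}_t\,|\nabla_{v_i}\log h^k_t|^2,\qquad\text{where } h^k_t=\frac{\mu^{k,N}_t}{\mu_t^{\otimes k}}.
\]
We keep the framework in which the proof of \cite{GGP} takes place. The laws are the usual weak solutions of their Fokker--Planck equations, and the limit satisfies
\begin{equation}\label{reg}
C_T:=\sup_{t\le T}\|\nabla\log\mu_t\|_\infty<\infty\qquad\text{for all }T>0.
\end{equation}
This bound is discussed in the first remark below.

Convergence of $\mu^{k,N}_t$ to $\mu_t^{\otimes k}$ is called propagation of chaos; see \cite{Sznitman,CD} for surveys. A bound on $H^N_t$ that is uniform in $N$, as in \cite{JW}, gives $H^k_t=\mathcal O(k/N)$ by subadditivity. For constant diffusion, Lacker \cite{Lacker} found the optimal order $k^2/N^2$ by bounding $\frac{d}{dt}H^k_t$ in terms of $H^{k+1}_t-H^k_t$. His method now covers uniform in time estimates \cite{LLF}, non exchangeable systems \cite{LYZ}, the Fisher information \cite{GGP2} and non pairwise drifts \cite{AL}. To treat singular drifts, S.~Wang \cite[Proposition~5]{Wang} solved systems of the form
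\begin{equation}\label{wang}
\frac{d}{dt}H^k_t\le-c_1I^k_t+c_2I^{k+1}_t+CH^k_t+Ck\bigl(H^{k+1}_t-H^k_t\bigr)+C\frac{k^p}{N^2},\qquad c_1>c_2 .
\end{equation}
He eliminates the Fisher informations by passing to the sums $\sum_{i\ge k}(i-k+i_0)^{-\alpha}H^i_t$, derives a second hierarchy for these sums, and solves it by a comparison principle.

The optimal order for \eqref{particles} is due to Grass, Guillin and Poquet \cite{GGP}, and theirs is the only proof we know of. They expand the BBGKY hierarchy and estimate five error terms to reach \eqref{wang} with $p=3$, a smallness assumption on $a_2$ ensuring $c_1>c_2$. Wang's proposition then gives the order $k^3/N^2$. This is fed back into the error terms to reach $p=2$, and the proposition is applied again.

The proof below has two error terms, no second hierarchy and no bootstrap. It rests on three observations.
\begin{enumerate}
\item The scores $\nabla_{v_1}\log h^k_t$ form a martingale in $k$. The interaction in the diffusion matrix therefore costs only the increment $I^{k+1}_t-I^k_t$, and no smallness is required.
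\item The rest of the error is a single empirical average, whose Doob decomposition gives the source term $k^2/N^2$ at once.
\item One weighted sum of the entropies satisfies a closed scalar differential inequality.
\end{enumerate}

\begin{theorem}\label{main}
In the above framework, assume the following.
\begin{enumerate}
\item[\emph{(i)}] {\sl Initial chaos:} $H^k_0\le C_0\,k^2/N^2$ for $1\le k\le N$.
\item[\emph{(ii)}] {\sl Exchangeability:} the law $\mu_0^{N,N}$ is symmetric.
\item[\emph{(iii)}] {\sl Ellipticity:} $a_1(x)+a_2(x-y)\ge\lambda_1\mathrm{Id}$ for all $x,y\in\T^d$, with $\lambda_1>0$.
\end{enumerate}
Let $T>0$, $\eta=\sup_{x,z}\|a_2(x)-a_2(z)\|_{\mathrm{op}}$ and $L=\eta\,C_T+2\|b\|_\infty+2\|\nabla\cdot a_2\|_\infty$. Then, for $t\le T$ and $1\le k\le N$,
\[
H^k_t\le M_t\,\frac{k^2}{N^2},\qquad M_t=180\,(C_0+1)\Bigl(1+\frac{8\eta^2}{\lambda_1^2}\Bigr)^2e^{24L^2t/\lambda_1}.
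\]
\end{theorem}

This is Theorem~1.1 of \cite{GGP}, with an explicit constant and without its assumption (iv), namely $\eta<\lambda_1$.

\medskip
\noindent\textbf{Remarks}
\begin{itemize}
\item The bound \eqref{reg} and the boundedness of $a_1$ are not listed in the statement of \cite{GGP}, but the proof there invokes both, just after the estimate of its term $I$. The bound cannot follow from the other assumptions, since at $t=0$ it says that $\log\mu_0$ is Lipschitz. We therefore state it as an assumption. Neither that proof nor ours applies when it fails.

It holds, for instance, if $a_1$ and $\nabla\cdot a_1$ are H\"older continuous and $\mu_0$ is positive and $C^{1,\alpha}$, with no further condition on $b$ or $a_2$. Indeed, \eqref{FPlimit} below can be read as a linear, uniformly parabolic equation in divergence form with bounded coefficients. So $\mu$ is H\"older continuous and bounded below on $[0,T]\times\T^d$ \cite{Aronson,Lieberman}. Its convolutions with bounded kernels are then H\"older continuous, hence so are the coefficients, and the Schauder estimate for equations in divergence form \cite{Lieberman} bounds $\nabla\mu$.

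\item Several ingredients are borrowed. Combining Pinsker's inequality with the chain rule, as in \eqref{pinsker}, is Lacker's idea \cite{Lacker}. Related decompositions, which condition on one particle at a time, are used in \cite{RW,WZ}. That the score of a marginal is a conditional expectation is classical, and is one way to see the superadditivity of Fisher information \cite{Carlen}. The increments $I^{k+1}_t-I^k_t$ appear in \cite{GGP2}, in the evolution of $I^k_t$ for constant diffusion. Absorbing the Fisher terms with shifted polynomial weights is Wang's idea \cite{Wang}. What we add to it is that the same summation by parts also absorbs the entropy increments.
\end{itemize}

\section{Proof of Theorem \ref{main}}

We first suppose that $h^N_0$ lies between two positive constants. Section~\ref{sec:approx} explains why the computation is then legitimate, and removes this restriction.

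\subsection{Derivation of the differential inequalities}\label{sec:ineq}

Let $\hat b=b-\nabla\cdot a_2$ away from the origin, and let $\hat b(0)=b(0)$, which accounts for the term $j=i$ of the diffusion matrix being constant. Set
\[
a(x,y)=a_1(x)+a_2(x-y),\qquad \beta(x,y)=\hat b(x-y)-\nabla\cdot a_1(x),
\]
\[
g_t(x,y)=a(x,y)\nabla\log\mu_t(x)-\beta(x,y),\qquad \bar g_t(x)=\int g_t(x,y)\,\mu_t(dy).
\]
The Fokker--Planck equations of \eqref{particles} and \eqref{limit} read
\begin{align}
\partial_t\mu^{N,N}_t&=\frac1N\sum_{i,j=1}^N\nabla_{v_i}\cdot\Bigl[a(v_i,v_j)\nabla_{v_i}\mu^{N,N}_t-\beta(v_i,v_j)\,\mu^{N,N}_t\Bigr],\label{FPN}\\
\partial_t\mu_t&=\nabla\cdot\bigl[\bar g_t\,\mu_t\bigr].\label{FPlimit}
\end{align}
By (ii), $\mu^{N,N}_t$ is symmetric for all $t$. The terms containing $a_1$ cancel in $\phi_t(x,y):=g_t(x,y)-\bar g_t(x)$, so that, for $t\le T$,
\begin{equation}\label{phi}
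|\phi_t(x,y)|\le L,\qquad\int\phi_t(x,y)\,\mu_t(dy)=0 .
\end{equation}

Fix $t\le T$ and drop it from the notation. Let $(V_1,\dots,V_N)$ have law $\mu^{N,N}$, let $\F_k=\sigma(V_1,\dots,V_k)$, and write $\|Z\|=(\E|Z|^2)^{1/2}$. For $1\le k\le N$, define the score
\[
u_k=\nabla_{v_1}\log h^k(V_1,\dots,V_k),
\]
so that $I^k=k\|u_k\|^2$ by symmetry. For $k>N$ we set $u_k=u_N$, $H^k=H^N$ and $I^k=I^N$.

Differentiate the identity $h^k=\int h^N\mu(dv_{k+1})\cdots\mu(dv_N)$ in $v_1$ and divide by $h^k$. This gives $u_k=\E[u_N\,|\,\F_k]$. Hence $(u_k)$ is a martingale and, for $1\le k\le N$,
\begin{equation}\label{increment}
k\|u_{k+1}-u_k\|^2=k\|u_{k+1}\|^2-k\|u_k\|^2\le I^{k+1}-I^k .
\end{equation}

Let $1\le k\le N$. By conservation of mass,
\begin{equation}\label{chain}
\frac{d}{dt}H^k=\int\log h^k\;\partial_t\mu^{N,N}-\int h^k\,\partial_t\mu^{\otimes k}.
\end{equation}
We insert \eqref{FPN} and \eqref{FPlimit} and integrate by parts. Only $v_1,\dots,v_k$ contribute, and they contribute equally. Since $\nabla_{v_1}\log\mu^{N,N}=u_N+\nabla\log\mu(V_1)$, the two integrals in \eqref{chain} are
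\[
-\frac kN\sum_{j=1}^N\E\bigl[u_k\cdot\bigl(a(V_1,V_j)u_N+g(V_1,V_j)\bigr)\bigr]
\qquad\text{and}\qquad
-k\,\E\bigl[u_k\cdot\bar g(V_1)\bigr].
\]
Therefore
\begin{equation}\label{identity}
\frac{d}{dt}H^k=-\frac kN\sum_{j=1}^N\E\bigl[u_k\cdot a(V_1,V_j)u_N\bigr]-k\,\E[u_k\cdot R_k],
\qquad R_k:=\frac1N\sum_{j=1}^N\E\bigl[\phi(V_1,V_j)\,\big|\,\F_k\bigr].
\end{equation}

\medskip
\noindent\emph{The diffusion term.} We claim that, for every $j$,
\begin{equation}\label{diffusion}
\E\bigl[u_k\cdot a(V_1,V_j)u_N\bigr]\ge\lambda_1\|u_k\|^2-\eta\,\|u_k\|\,\|u_{k+1}-u_k\| .
\end{equation}
If $j\le k$, conditioning on $\F_k$ replaces $u_N$ by $u_k$, and (iii) applies. If $j>k$, we may take $j=k+1$, because exchanging $V_j$ and $V_{k+1}$ changes neither $u_k$ nor $u_N$. Conditioning on $\F_{k+1}$ then replaces $u_N$ by $u_{k+1}$, and the left side of \eqref{diffusion} equals
\[
\E\bigl[u_k\cdot a(V_1,V_{k+1})u_k\bigr]+\E\bigl[u_k\cdot\bigl(a(V_1,V_{k+1})-a(V_1,V_1)\bigr)(u_{k+1}-u_k)\bigr].
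\]
Here we could subtract the $\F_k$-measurable matrix $a(V_1,V_1)$ because $\E[u_{k+1}-u_k\,|\,\F_k]=0$. The difference of matrices has norm at most $\eta$, which proves the claim.

Insert \eqref{diffusion} in \eqref{identity}. Using $xy\le\frac{\lambda_1}{4}x^2+\frac1{\lambda_1}y^2$ twice, and then \eqref{increment}, we get
\begin{equation}\label{half}
\frac{d}{dt}H^k\le-\frac{\lambda_1}{2}I^k+\frac{\eta^2}{\lambda_1}\bigl(I^{k+1}-I^k\bigr)+\frac{k}{\lambda_1}\|R_k\|^2 .
\end{equation}

\medskip
\noindent\emph{The term $R_k$.} For $2\le j\le N$, let $\nu_j$ be the conditional law of $V_j$ given $\F_{j-1}$, and let $m_j=\E[\phi(V_1,V_j)\,|\,\F_{j-1}]$. Set $m_1=m_{N+1}=0$. By \eqref{phi}, $|m_j|\le L\int|\nu_j-\mu|$. Pinsker's inequality $(\int|\nu-\mu|)^2\le2H(\nu|\mu)$ and the chain rule for relative entropy give
\begin{equation}\label{pinsker}
\|m_j\|^2\le2L^2\,\E\,H(\nu_j|\mu)=2L^2\bigl(H^j-H^{j-1}\bigr),\qquad 2\le j\le N.
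\end{equation}
The chain rule also shows that $H^k$ is nondecreasing in $k$. By symmetry, the terms $j>k$ in the definition of $R_k$ all equal $m_{k+1}$, so
\[
R_k=\frac1N\sum_{j=1}^k\bigl(\phi(V_1,V_j)-m_j\bigr)+\frac1N\sum_{j=1}^km_j+\frac{N-k}{N}\,m_{k+1}.
\]
The first sum is a martingale, so its terms are orthogonal, and each has norm at most $L$. For the second sum, the Cauchy--Schwarz inequality and \eqref{pinsker} give $\|\sum_{j\le k}m_j\|^2\le2L^2kH^k$. Since $k\le N$, it follows that
\begin{equation}\label{R}
k\|R_k\|^2\le3L^2\Bigl[\frac{k^2}{N^2}+2\frac{k^2}{N^2}H^k+2k\bigl(H^{k+1}-H^k\bigr)\Bigr]
\le6L^2\Bigl[\frac{k^2}{N^2}+kH^{k+1}-(k-1)H^k\Bigr].
\end{equation}

Let $\gamma=6L^2/\lambda_1$. Together, \eqref{half} and \eqref{R} give
\begin{equation}\label{system}
\frac{d}{dt}H^k\le-\frac{\lambda_1}{2}I^k+X^{k+1}-X^k+\gamma\frac{k^2}{N^2},
\qquad X^k:=\frac{\eta^2}{\lambda_1}I^k+\gamma(k-1)H^k\ge0 .
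\end{equation}
We have proved this for $k\le N$. It then holds for all $k\ge1$: from $k=N$ on, $H^k$, $I^k$ and $X^{k+1}-X^k$ do not depend on $k$, while the last term increases. Assumption (i) extends to all $k\ge1$ in the same way.

\subsection{Summation of the inequalities}

Fix an integer $n\ge\max(1,8\eta^2/\lambda_1^2)$ and set
\[
w_k=\frac{1}{(k+n+1)(k+n+2)(k+n+3)(k+n+4)},\qquad F_t=\sum_{k\ge1}w_kH^k_t .
\]
Thus $F$ is a finite linear combination of $H^1,\dots,H^N$. The weights satisfy
\begin{equation}\label{weights}
w_{k-1}-w_k=\frac{4w_k}{k+n},\qquad\sum_{k\ge1}k^2w_k\le\frac1n,\qquad\sum_{k\ge n}w_k\ge\frac1{180\,n^3}.
\end{equation}
Indeed, $k^2w_k\le(k+n)^{-2}$, and the last sum telescopes to $[3(2n+1)(2n+2)(2n+3)]^{-1}$.

Since $X^k$ grows at most linearly in $k$, we can sum by parts. By the choice of $n$,
\[
\sum_{k\ge1}w_k\bigl(X^{k+1}-X^k\bigr)=-w_0X^1+\sum_{k\ge1}w_k\frac{4X^k}{k+n}\le\sum_{k\ge1}w_k\Bigl(\frac{\lambda_1}{2}I^k+4\gamma H^k\Bigr).
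\]
So the Fisher informations cancel when we multiply \eqref{system} by $w_k$ and sum over $k$. With \eqref{weights} and (i), we are left with
\[
\frac{d}{dt}F_t\le4\gamma F_t+\frac{\gamma}{nN^2},\qquad F_0\le\frac{C_0}{nN^2}.
\]
Gronwall's lemma gives $F_t\le(C_0+1)e^{4\gamma t}/(nN^2)$. As $H^k_t\ge H^n_t$ for $k\ge n$, the last bound in \eqref{weights} yields
\[
H^n_t\le180\,n^3F_t\le180\,(C_0+1)\,e^{4\gamma t}\,\frac{n^2}{N^2}.
\]
Given $k$, choose $n=\max(k,\lceil8\eta^2/\lambda_1^2\rceil)$. Then $H^k_t\le H^n_t$ and $n\le(1+8\eta^2/\lambda_1^2)k$, which gives the bound of Theorem~\ref{main}.

\subsection{Regularity and general initial laws}\label{sec:approx}

We use the following classical facts \cite{Aronson,Lieberman} on the equation $\partial_tf=\nabla\cdot(A\nabla f-Bf)$ on a torus, where $A$ and $B$ are bounded and measurable and $A$ is uniformly elliptic. The solution is given by a Markov kernel, so $f_0\mapsto f_t$ is a contraction of $L^1$. If $f_0$ lies between two positive constants, then so does $f$ on $[0,T]$, and moreover $f\in L^2(0,T;W^{1,2})$ and $\partial_tf\in L^2(0,T;W^{-1,2})$.

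By \eqref{reg}, $\mu_0$ lies between two positive constants. If $h^N_0$ does too, these properties hold for $\mu$ and $\mu^{N,N}$, hence for $\mu^{\otimes k}$ and $\mu^{k,N}$. Then $h^k$ and $\log h^k$ are admissible test functions, $H^k$ is absolutely continuous, and \eqref{chain} and \eqref{identity} hold for almost every $t$. This is all that we used.

For a general initial law, fix $N$ and replace $h^N_0$ by $c_\ell\max(\ell^{-1},\min(h^N_0,\ell))$, where the normalizing constant $c_\ell$ tends to $1$ as $\ell\to\infty$. The new initial laws are symmetric and converge to $\mu^{N,N}_0$ in $L^1$. The relative densities of their marginals converge almost everywhere to $h^k_0$ and are at most $c_\ell(1+h^k_0)$. By dominated convergence, they satisfy (i) with a constant $C_0+o(1)$. The corresponding laws at time $t$ converge in $L^1$, and relative entropy is lower semicontinuous, so the bound passes to the limit. \qed

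\begin{thebibliography}{99}

\bibitem{AL} M.~Arnese and D.~Lacker, \emph{Sharp propagation of chaos for mean field Langevin dynamics, control, and games}, arXiv:2603.10988 (2026).

\bibitem{Aronson} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem{Carlen} E.~A. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{101} (1991), 194--211.

\bibitem{CGJ} J.~A. Carrillo, S.~Guo and P.-E. Jabin, \emph{Mean-field derivation of Landau-like equations}, Appl. Math. Lett. \textbf{158} (2024).

\bibitem{CD} L.-P. Chaintron and A.~Diez, \emph{Propagation of chaos: a review of models, methods and applications, I and II}, Kinet. Relat. Models \textbf{15} (2022).

\bibitem{GGP} J.~Grass, A.~Guillin and C.~Poquet, \emph{Sharp propagation of chaos for McKean-Vlasov equation with non constant diffusion coefficient}, arXiv:2410.20874 (2024).

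\bibitem{GGP2} J.~Grass, A.~Guillin and C.~Poquet, \emph{Propagation of chaos in Fisher information}, arXiv:2511.20078 (2025).

\bibitem{JW} P.-E. Jabin and Z.~Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. \textbf{214} (2018), 523--591.

\bibitem{Lacker} D.~Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. \textbf{4} (2023), 377--432.

\bibitem{LLF} D.~Lacker and L.~Le~Flem, \emph{Sharp uniform-in-time propagation of chaos}, Probab. Theory Related Fields \textbf{187} (2023), 443--480.

\bibitem{LYZ} D.~Lacker, L.~C. Yeung and F.~Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, arXiv:2409.08882 (2024).

\bibitem{Lieberman} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

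\bibitem{RW} Z.~Ren and S.~Wang, \emph{Size of chaos for Gibbs measures of mean field interacting diffusions}, arXiv:2411.14236 (2024).

\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math., vol. 1464, Springer, 1991, 165--251.

\bibitem{Wang} S.~Wang, \emph{Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels}, arXiv:2403.13161 (2024). Proposition numbering as quoted in \cite{GGP}.

\bibitem{WZ} Z.~Wang and X.~Zhao, \emph{Quantitative convergence for sequential interacting diffusions via incremental relative entropy}, arXiv:2602.01641 (2026).

\end{thebibliography}

\end{document}
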